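\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Efficient Collaboration under Arbitrarily Correlated Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bachrach, Syrgkanis and Vojnovi\'c showed that collaborators who are paid at least their marginal contributions produce half of the optimal value at every equilibrium, provided that their private types are independent. With correlated types, one-shot play among $n$ players can lose a factor of order $\sqrt n$, whatever the sharing rule. We show that a little public feedback removes this obstacle, and we determine how much is needed. Suppose that players arrive at random in $r$ stages, see the contributions of earlier stages, contribute once, and are paid at least their marginal contribution at the end of their own stage. Then, for every joint distribution of types, the price of anarchy is at most $11\,n^{1/(r+1)}$. Conversely, it is at least $n^{1/(r+1)}/28$ for every choice of arrival probabilities and of payments that ignore the names of the projects. Thus $\Theta(\log n)$ stages are necessary and sufficient for constant efficiency. The factor $2$ is recovered as $r/\log n\to\infty$. The proof gives each player one explicit deviation that uses no prior, so the guarantee also covers learning players whose types are chosen by an adversary.
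\end{abstract}

\section{Introduction}

Contributors to a question-and-answer site, an open source code base or a research field decide for themselves where to work. They are rewarded with shares of the attention or credit that each project earns. Bachrach, Syrgkanis and Vojnovi\'c \cite{BSV13} proved that a simple local condition makes such a system efficient. If every project pays each participant at least his marginal contribution, then every Bayes-Nash equilibrium produces at least half of the optimal value. They stressed that a guarantee of this kind should not depend on what the players believe about one another.

Their theorem still makes one assumption about beliefs: the players' types are \emph{independent}. This is a strong assumption. A question that one user finds easy tends to be easy for many, and researchers with the same training see the same opportunities. It is also an essential assumption. Fujii \cite{Fujii25} showed that under correlated types the price of anarchy of games with submodular welfare is $\Theta(\sqrt n)$, and that even the best strategy profile can lose this factor. The cause is a lack of information. A player cannot tell the task that only he can do from the many tasks that others are about to do, and no payment rule can tell him.

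Real contributors, however, do not all move at once. They show up at different times and see some of the work already done. If they move strictly one at a time and are paid for what they add, they execute the greedy algorithm, which is a $2$-approximation on every input \cite{FNW78}. This takes $n$ rounds of feedback, and rules out people working in parallel. We ask how much feedback selfish players really need when nothing is assumed about their types. The answer is exponentially less.

\medskip\noindent\textbf{Our Results.}
We keep the model of \cite{BSV13}, allow an arbitrary joint distribution of types, and divide time into $r$ stages. Each player arrives in a uniformly random stage, sees the contributions of earlier stages, and contributes once. The case $r=1$ is the original game.

\textbf{1. Efficiency without Independence.}
If each player is paid at least his marginal contribution at the end of his own stage, then the price of anarchy is at most $11\,n^{1/(r+1)}$ (Theorem~\ref{thm:main}). With $\log_2 n$ stages it is at most $22$, although about $n/\log_2 n$ players move simultaneously in every stage. It is at most $2+o(1)$ when $r/\log n\to\infty$. These bounds hold at every Bayes-Nash equilibrium of the dynamic game, without refinements. They do not depend on the number of projects, actions or types. The rules are local and prior-free, and can be exactly budget-balanced.

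\textbf{2. A Matching Lower Bound.}
For all $n$ and $r$, every \emph{neutral} $r$-stage mechanism has price of anarchy at least $n^{1/(r+1)}/28$ (Theorem~\ref{thm:lower}). Such a mechanism may choose the arrival probabilities, and may use non-local payments, subsidies and the prior. It only has to ignore the names of the projects. The optimal price of anarchy in this class is therefore
\[
\Theta\bigl(n^{1/(r+1)}\bigr),
\]
with absolute constants. Random arrival is essential: a fixed schedule loses $\Omega(\sqrt{n/r})$.

\textbf{3. Learning, Delays and General Submodular Welfare.}
The upper bound comes from an inequality that holds separately for every type profile (Theorem~\ref{thm:smooth}). It therefore extends to repeated play in which an adversary chooses new types every day. It also holds in continuous time, when posts become visible after a delay. For arbitrary valid utility games we prove the bound $5r\,n^{1/(r+1)}$, which is tight up to a constant for each fixed $r$. We also show that $\log_2(nK)$ stages give constant efficiency in these games when each type has at most $K$ actions (Theorem~\ref{thm:general}).

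\medskip
The usual proofs let a player sample the types of the others and play his part of the sampled optimum. This step is where independence enters. Our deviation is instead a lottery computed from the player's own options and the work posted so far. It spreads his effort so that, whatever the others do, it either earns well or sees the options that are still valuable shrink quickly. They cannot shrink quickly for many stages unless the others have produced a large value.

\medskip\noindent\textbf{Applications.}
For an online forum, a stage is the time it takes for an answer to be written and displayed. If this delay is an $O(1/\log n)$ fraction of the period over which users arrive, then crediting each answer with what it adds is efficient, however the users' skills are related. In science, a stage is a publication cycle. Credit is shared among simultaneous discoveries, and later work is credited for what is new.

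\medskip\noindent\textbf{Related Work.}
The factor $2$ originates in Vetta's valid utility games \cite{Vetta02}. Smoothness \cite{R09} extends such bounds to learning, and to Bayesian games with independent types \cite{R12,S12}. Lucier and Paes Leme \cite{LP11} observed that correlation is harmless when each player's deviation depends only on his own type. We use this principle, and our main task is to construct such a deviation. Fujii \cite{Fujii25} settled the one-shot case of our question up to constants. For learning in changing populations, see Lykouris, Syrgkanis and Tardos \cite{LST16}, whose bounds assume limited turnover.

The exponent $1/(r+1)$ first appeared in the work of Dobzinski, Nisan and Oren \cite{DNO14}. They showed that $r$ rounds of short messages give an $O(n^{1/(r+1)})$-approximation to unweighted bipartite matching. Their players are obedient and can speak in every round, and an allocation is made at the end. Ours are selfish, act once and irrevocably, and produce general submodular values. Our hard instance is a multi-level version of their one-round instance. Improving on \cite{ANRW15}, Braverman and Oshman \cite{BO17} proved that a constant approximation to matching needs $\Omega(\log n/\log\log n)$ rounds of short messages. Their bound covers all protocols, while ours covers a narrower class and is tight up to a constant factor.

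Games in which players move one at a time are studied in \cite{PST12}, and with noisy public information by Blum et al.\ \cite{BMSS15}. The greedy algorithm with limited observation or parallel moves is studied in \cite{GS17,SGM20}; with $r$ stages it can lose a factor of order $n/r$. The objectives that define our lottery are the $\alpha$-fair utilities of Mo and Walrand \cite{MW00}.

\section{Collaboration Model}\label{sec:model}

There is a set $N$ of $n$ players and a finite set $M$ of projects. An \emph{action} of player $i$ is a vector $q_i=(q_i^j)_{j\in M}\in\R_+^M$ of submitted qualities.

\paragraph{Player Types.}
Player $i$ has a private type $t_i$ in a finite set $T_i$. It determines his feasible set $\Q_i(t_i)\subseteq\R_+^M$, which contains $0$ and is otherwise arbitrary. The effort budgets of \cite{BSV13} are a special case. The profile $t$ is drawn from an \emph{arbitrary} distribution $F$. Any signals that a player has about the others can be made part of his type.

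\paragraph{Project Value Functions.}
Project $j$ produces a value $v_j(q)$ that depends only on $(q_i^j)_{i\in N}$. The function $v_j$ is nondecreasing and $v_j(0)=0$. As in \cite{BSV13}, it has diminishing returns:
\begin{equation}\label{eq:dr}
v_j(x\vee z')-v_j(z')\le v_j(x\vee z)-v_j(z)\qquad\text{whenever } z\le z',
\end{equation}
where $\vee$ is the coordinatewise maximum. Let $V=\sum_j v_j$. We identify an action $a$ of player $i$ with the profile in which he plays $a$ and all others play $0$. We write $V(a\mid z)=V(z\vee a)-V(z)$, which is nonincreasing in $z$ by \eqref{eq:dr}. For each $t$ we assume that the maximum $\opt(t)$ of $V$ over feasible profiles is attained, and we fix a maximizer $o(t)$.

\paragraph{Stages.}
Player $i$ arrives in a stage $\tau_i$ that is uniform on $\{1,\dots,r\}$. The arrival stages are independent of one another and of $t$. On arrival, he sees who did what in the earlier stages and chooses $q_i\in\Q_i(t_i)$. He does not see who else arrives in his own stage or later. The \emph{board} $q^{(k)}$ is the profile of the contributions made in stages $1,\dots,k$, with zeros for the other players. Thus $q^{(0)}=0$, and $q^{(r)}=q$ is the final profile.

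\paragraph{Local Value Sharing.}
Project $j$ pays $u_i^j$ to player $i$, whose utility is $u_i=\sum_j u_i^j$. A rule has the \emph{staged marginal contribution property} if
\begin{equation}\label{eq:mc}
\sum_{i} u_i^j\le v_j(q),\qquad\text{and}\qquad
u_i^j\ge v_j\bigl(q^{(k)}\bigr)-v_j\bigl(q^{(k)}_{-i}\bigr)\quad\text{for } k=\tau_i .
\end{equation}
Here the subscript $-i$ means that $i$'s action is replaced by $0$. One example orders the arrivals within each stage arbitrarily and pays each player what he adds to his predecessors. Averaging over the orders gives the \emph{staged Shapley rule}. Both rules satisfy \eqref{eq:mc} by \eqref{eq:dr}, and both pay out exactly $v_j(q)$.

\paragraph{Equilibria and Efficiency.}
A strategy $\sigma_i$ maps a type, an arrival stage and an observed history to a lottery over feasible actions. For a fixed type profile $t$, let $U_i^t(\sigma)$ be the expected utility of $i$ and let $W^t(\sigma)$ be the expectation of $V(q)$. A profile $\sigma$ is a Bayes-Nash equilibrium if no player can raise $\E_t U_i^t$ by changing his strategy. This includes all perfect Bayesian and sequential equilibria. Equilibria exist whenever the feasible sets are finite. The \emph{price of anarchy} is the supremum of $\E_t\opt(t)/\E_tW^t(\sigma)$ over instances and equilibria.

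\section{Efficiency without Independence}\label{sec:upper}

\begin{theorem}\label{thm:main}
Under any rule with the staged marginal contribution property, and for any distribution of types, the price of anarchy is at most $11\,n^{1/(r+1)}$. For $n\ge2$ it is at most $2+o(1)$ as $r/\log n\to\infty$.
\end{theorem}

The obvious deviation is to choose the action that adds most to the current board. It is of no use here, because everyone in a stage may find the same action best.

\begin{example}
Each player can complete one project. He may choose a private project of value $1$, or one of $r$ common projects with distinct values in $(1,2)$. Under greedy play, all the arrivals of a stage complete the same common project. The total value is less than $2r$, while the optimum is at least $n$.
\end{example}

\subsection{Hedging against the Other Players}

We first solve a one-player problem. Let $C$ be a finite set, and let $A$ be a nonempty finite family of subsets of $C$, called actions. For weights $w\in\R_+^C$ write $w(a)=\sum_{c\in a}w(c)$. For a lottery $\mu$ on $A$, let $\mu(c)$ be the probability that the chosen action contains $c$. Its expected weight is $w(\mu)=\sum_c w(c)\mu(c)$. Fix a parameter $\lambda>0$.

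\begin{definition}
For an integer $k\ge1$ let $\varphi_k(y)=\int_1^y x^{-1/k}\,dx$. The \emph{$k$-hedge} for $w$ is the lottery $\mu$ on $A$ that maximizes
\[
\sum_{c\in C} w(c)\,\varphi_k\bigl(1+\lambda\mu(c)\bigr).
\]
If there are several maximizers, we take the one of least Euclidean norm.
\end{definition}

The objective is logarithmic for $k=1$ and approaches a linear one as $k$ grows. Thus the lottery is widely spread at first and becomes greedier later. In the next lemma it is chosen for the weights $w_{k-1}$, but paid according to smaller weights $w_k$, which may be adversarial.

\begin{lemma}\label{lem:hedge}
Let $w_0\ge w_1\ge\dots\ge w_h\ge0$ coordinatewise, and let $\mu_k$ be the $k$-hedge for $w_{k-1}$. Then every $o\in A$ satisfies
\[
w_h(o)\le(1+\lambda)^{1/(h+1)}\left(\frac1h\sum_{k=1}^h w_k(\mu_k)+\frac{w_0(C)-w_h(C)}{\lambda}\right).
\]
\end{lemma}

\begin{proof}
For a lottery $\nu$ put $y_\nu(c)=1+\lambda\nu(c)$. Define
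\[
\Psi_k=\max_\nu\ (k+1)\sum_c w_k(c)\Bigl(y_\nu(c)^{k/(k+1)}-1\Bigr),\qquad 0\le k\le h,
\]
so that $\Psi_0=0$. We claim that for $k\ge1$,
\begin{equation}\label{eq:step}
\Psi_k\le\Psi_{k-1}+k\bigl(w_{k-1}(C)-w_k(C)\bigr)+\lambda\,w_k(\mu_k).
\end{equation}
Let $\nu$ attain $\Psi_k$, and write $y=y_{\mu_k}$ and $y'=y_\nu$. Apply the AM--GM inequality to $k$ copies of $y'y^{-1/k}$ and one copy of $y$. At every $c$ this gives
\[
(k+1)\bigl((y')^{k/(k+1)}-1\bigr)\le k\,\xi+(y-1),\qquad\text{where }\xi=y'y^{-1/k}-1 .
\]
Multiply by $w_k$ and sum over $c$. Since $\xi\ge-1$ and $w_k\le w_{k-1}$, we get
\begin{align*}
\Psi_k&\le k\sum_c w_k(c)\xi(c)+\lambda w_k(\mu_k)\\
&\le k\sum_c w_{k-1}(c)\xi(c)+k\bigl(w_{k-1}(C)-w_k(C)\bigr)+\lambda w_k(\mu_k).
\end{align*}
The objective of the $k$-hedge has a nonpositive derivative at $\mu_k$ in the direction of $\nu$. That is, $\sum_c w_{k-1}(c)\,y(c)^{-1/k}\bigl(y'(c)-y(c)\bigr)\le0$. Hence
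\[
k\sum_c w_{k-1}(c)\xi(c)\le k\sum_c w_{k-1}(c)\bigl(y(c)^{(k-1)/k}-1\bigr)\le\Psi_{k-1},
\]
which proves \eqref{eq:step}. Summing \eqref{eq:step} over $k$ gives
\[
\Psi_h\le h\bigl(w_0(C)-w_h(C)\bigr)+\lambda\sum_{k=1}^h w_k(\mu_k).
\]
On the other hand, the lottery that always picks $o$ shows that
\[
\Psi_h\ge w_h(o)\,h\int_1^{1+\lambda}x^{-1/(h+1)}dx\ge w_h(o)\,h\lambda\,(1+\lambda)^{-1/(h+1)}.
\]
The last two inequalities give the lemma.
\qed\end{proof}

\subsection{From Qualities to Increments}

Fix a player $i$ and his type $t_i$. Let $A$ be a finite subset of $\Q_i(t_i)$ that contains $o_i(t_i,t_{-i})$ for every $t_{-i}$. If $\Q_i(t_i)$ is finite we take all of it, so that the player needs no information about the others.

For a project $j$, let $0=x_0<x_1<\dots<x_p$ list $0$ and the qualities that actions of $A$ submit to $j$. The pairs $(j,\ell)$ with $1\le\ell\le p$ are called \emph{increments}, and $C$ is the set of increments of all projects. We identify an action $a$ with the set of increments $(j,\ell)$ such that $a^j\ge x_\ell$. For a board $z$ with $z_i=0$, let $v_j(x;z)$ be the value of project $j$ when $i$ adds a submission of quality $x$ to $z$. Put
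\[
w_z(j,\ell)=v_j(x_\ell;z)-v_j(x_{\ell-1};z).
\]

\begin{lemma}\label{lem:inc}
Let $z\le z'$ be boards on which player $i$ contributes nothing. Then:
\begin{enumerate}
\item[(a)] $w_z(a)=V(a\mid z)$ for all $a\in A$;
\item[(b)] $w_z\ge w_{z'}\ge0$;
\item[(c)] $w_0(C)-w_z(C)\le V(z)$, where $w_0$ is the weight vector of the empty board.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a telescoping sum. Part (b) follows from monotonicity and from \eqref{eq:dr}, applied to the boards $z$ and $z'$ with $i$'s submission $x_{\ell-1}$ added to both. For (c), project $j$ contributes $v_j(x_p;0)-v_j(x_p;z)+v_j(z)$ to the left side. By monotonicity this is at most $v_j(z)$.
\qed\end{proof}

\subsection{A Smoothness Inequality for Every Type Profile}

Fix $\lambda>0$ and a block length $h\in\{1,\dots,r\}$. The \emph{hedging strategy} $\sigma_i^*$ is defined as follows. Suppose that player $i$ arrives in stage $k=(b-1)h+\kappa$, where $1\le\kappa\le h$, and sees the board $z$. Then he draws his action from the $\kappa$-hedge for $w_z$. This strategy does not depend on $F$ or on the strategies of the others.

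\begin{theorem}\label{thm:smooth}
Let $s=r-h+1$ and $\Lambda=(1+\lambda)^{1/(h+1)}$. Under any rule with the staged marginal contribution property, every type profile $t$ and every strategy profile $\sigma$ satisfy
\begin{equation}\label{eq:smooth}
\frac sr\,\opt(t)\le\Bigl(1+\frac{n\Lambda}{\lambda}\Bigr)W^t(\sigma)+\Lambda\min\Bigl\{1,\frac sh\Bigr\}\sum_{i\in N}U_i^t(\sigma_i^*,\sigma_{-i}).
\end{equation}
\end{theorem}

\begin{proof}
Write $o=o(t)$, $W=W^t(\sigma)$ and $U_i^*=U_i^t(\sigma_i^*,\sigma_{-i})$. Let $q$ be the final profile under $\sigma$.

\emph{The run without player $i$.} Fix the arrival stages and the random choices of the other players. Let $0=z_0^i\le z_1^i\le\dots\le z_r^i$ be the boards that they generate under $\sigma_{-i}$ if $i$ never arrives. This sequence is independent of $\tau_i$. Nobody observes $i$ until his stage has ended, so it has two properties.
\begin{enumerate}
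\item[(P1)] If $\tau_i=k$, then player $i$ sees $z_{k-1}^i$. By \eqref{eq:mc}, an action $a$ earns him at least $V(a\mid z_k^i)$.
\item[(P2)] If $\tau_i\ge k$, then $z_k^i\le q$.
\end{enumerate}
Let $w_k^i$ be his weight vector at the board $z_k^i$. Let $\mu_k^i$ be the lottery that $\sigma_i^*$ uses in stage $k$ at the board $z_{k-1}^i$. By (P1) and Lemma~\ref{lem:inc}(a),
\begin{equation}\label{eq:dev}
U_i^*\ge\frac1r\sum_{k=1}^r\E\,w_k^i(\mu_k^i).
\end{equation}

\emph{The late players represent the optimum.} Let $L=\{i:\tau_i\ge h\}$, and let $o_L$ be $o$ with the players outside $L$ set to zero. By diminishing returns, $V(o_L)\ge\sum_{i\in L}V(o_i\mid o_{\{1,\dots,i-1\}})$. Each player lies in $L$ with probability $s/r$, so $\E V(o_L)\ge\frac sr\opt(t)$. We also have $V(o_L)\le V(q\vee o_L)\le V(q)+\sum_{i\in L}V(o_i\mid q)$. Therefore
\begin{equation}\label{eq:late}
\frac sr\,\opt(t)\le W+\sum_i\E\bigl[\mathbf 1\{\tau_i\ge h\}\,V(o_i\mid q)\bigr].
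\end{equation}

\emph{Bounding the term of one player.} For $b=1,\dots,\lfloor r/h\rfloor$, let $p_b$ be the probability that $bh\le\tau_i<(b+1)h$. These events partition $\{\tau_i\ge h\}$, and $p_b\le\min\{h,s\}/r$. On the $b$-th event, (P2) gives $z_{bh}^i\le q$. The run without $i$ is independent of $\tau_i$, so
\begin{equation}\label{eq:indep}
\E\bigl[\mathbf 1\{\tau_i\ge h\}V(o_i\mid q)\bigr]\le\sum_b p_b\,\E\,w_{bh}^i(o_i),
\qquad
\sum_b p_b\,\E V(z_{bh}^i)\le W .
\end{equation}
Apply Lemma~\ref{lem:hedge} to the weights $w_{(b-1)h}^i\ge\dots\ge w_{bh}^i$. By Lemma~\ref{lem:inc}(b) and (c), their total decrease is at most $V(z_{bh}^i)$. Hence
\[
w_{bh}^i(o_i)\le\Lambda\Biggl(\frac1h\sum_{k=(b-1)h+1}^{bh}w_k^i(\mu_k^i)+\frac{V(z_{bh}^i)}{\lambda}\Biggr).
\]
Take expectations, multiply by $p_b$ and sum over $b$. By \eqref{eq:dev} and \eqref{eq:indep},
\[
\E\bigl[\mathbf 1\{\tau_i\ge h\}V(o_i\mid q)\bigr]\le\Lambda\Bigl(\frac{\min\{h,s\}}{h}\,U_i^*+\frac W\lambda\Bigr).
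\]
Substituting this in \eqref{eq:late} proves the theorem.
\qed\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $\sigma$ be an equilibrium. Since $\sigma_i^*$ is a strategy of player $i$, and by \eqref{eq:mc},
\[
\sum_i\E_tU_i^t(\sigma_i^*,\sigma_{-i})\le\sum_i\E_tU_i^t(\sigma)\le\E_tW^t(\sigma).
\]
Averaging \eqref{eq:smooth} over $t\sim F$ therefore bounds the price of anarchy by
\begin{equation}\label{eq:rho}
\rho=\frac rs\left(1+\Lambda\Bigl(\frac n\lambda+\min\Bigl\{1,\frac sh\Bigr\}\Bigr)\right).
\end{equation}

For the first claim let $G=n^{1/(r+1)}$, and choose $s=\lceil r/(2G)\rceil$, $h=r-s+1$ and $\lambda=nh/s$. Then $s\le\lceil r/2\rceil\le h$ and $h>r/2$, and \eqref{eq:rho} becomes
\[
\rho=\frac rs+\frac{2r}{h}\Lambda\le 2G+4\Lambda .
\]
We have $1+\lambda\le n(h+1)$ and $(s-1)/(h+1)\le1/G$. Using twice that $x^{1/x}\le\ee^{1/\ee}$ for $x>0$, we get
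\[
\Lambda\le(h+1)^{\frac1{h+1}}\,n^{\frac1{h+1}}
=(h+1)^{\frac1{h+1}}\,G^{1+\frac{s-1}{h+1}}\le\ee^{2/\ee}\,G<2.1\,G .
\]
Thus $\rho\le11\,G$.

For the second claim choose $h=\lceil\sqrt{r\ln n}\,\rceil$ and $\lambda=nh$. Then
\[
\rho\le\frac{r}{r-h+1}\Bigl(1+\bigl(1+\tfrac1h\bigr)\bigl(n(h+1)\bigr)^{1/(h+1)}\Bigr).
\]
As $r/\ln n\to\infty$, we have $h/r\to0$ and $h/\ln n\to\infty$. So the right side tends to $2$.
\qed

\subsection{Learning and Delayed Observation}

With the parameters of the first claim, \eqref{eq:smooth} reads
\begin{equation}\label{eq:short}
\opt(t)\le\alpha W^t(\sigma)+\beta\sum_iU_i^t(\sigma_i^*,\sigma_{-i}),\qquad \alpha+\beta\le11\,n^{1/(r+1)},
\end{equation}
where $\alpha,\beta\ge0$. No distribution of types appears in this inequality. Suppose that the game is repeated, with fresh arrival stages every day. On day $d$ the type profile is $t^d$ and the strategy profile is $\sigma^d$, and both may depend arbitrarily on earlier days.

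\begin{corollary}
Suppose that every player has regret at most $R\ge0$ against his hedging strategy, that is, $\sum_d U_i^{t^d}(\sigma_i^*,\sigma_{-i}^d)\le\sum_dU_i^{t^d}(\sigma^d)+R$. Then
\[
\sum_dW^{t^d}(\sigma^d)\ge\frac{\sum_d\opt(t^d)}{11\,n^{1/(r+1)}}-nR .
\]
\end{corollary}

\begin{proof}
Sum \eqref{eq:short} over the days and use $\sum_iU_i^t\le W^t$.
\qed\end{proof}

The same argument covers coarse correlated equilibria. Taking $\sigma=\sigma^*$ in \eqref{eq:short} also gives a decentralized algorithm. If all players hedge, they obtain an $11\,n^{1/(r+1)}$-approximation in expectation on every input.

Synchronized stages are not needed either.

\begin{corollary}
Let the players arrive at uniform times in $(0,1]$ that are independent of one another and of $t$. Suppose that a contribution becomes visible after a delay of $1/r$, and that each player is paid what he adds to the contributions made before his own. Then the bounds of Theorem~\ref{thm:main} hold.
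\end{corollary}

\begin{proof}
Write the arrival time of $i$ as $\theta_i+(\tau_i-1)/r$, with $\theta_i\in(0,1/r]$. Then $\tau_i$ is uniform on $\{1,\dots,r\}$ and independent of $\theta_i$. Let $z_0^i=0$, and let $z_k^i$ consist of the contributions made by time $\theta_i+(k-1)/r$ in the run without $i$. This sequence is independent of $\tau_i$ and satisfies (P1) and (P2). The proofs of Theorems~\ref{thm:smooth} and~\ref{thm:main} now apply unchanged.
\qed\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now let the designer change both the arrival process and the payments. In an \emph{$r$-stage mechanism}, the arrival stages $\tau_i$ are independent of one another and of $t$. Each has its own arbitrary distribution, fixed before the instance is chosen. Fixed schedules are a special case. Players observe and act as in Section~\ref{sec:model}. Their utilities are arbitrary functions of $\tau$ and $q$, and these functions may depend on the project values and on $F$.

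The mechanism is \emph{neutral} if every renaming of the projects that leaves the instance unchanged also leaves these functions unchanged. The staged Shapley rule is neutral. So is the mechanism that pays everybody the total value $V(q)$.

\begin{theorem}\label{thm:lower}
For all $n$ and $r$, every neutral $r$-stage mechanism has price of anarchy at least $n^{1/(r+1)}/28$.
\end{theorem}

The instance hides each player's useful project among $r$ layers of decoys, each much more plentiful on his list than the next. A stage can clear away only one layer.

\begin{proof}
Let $G=n^{1/(r+1)}$. We may assume $G\ge28$, since otherwise the claim is trivial. Put $g=G/2\ge14$. Then
\begin{equation}\label{eq:size}
\frac{n}{gr}=\frac{2^{r+1}g^r}{r}\ge g^r .
\end{equation}

\emph{The instance.} Let $n_k$ be the expected number of arrivals in stage $k$. For $\ell=1,\dots,r$ define
\[
B_\ell=2\sum_{k<\ell}n_k\,g^{k-\ell},\qquad
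m_\ell=\Bigl\lceil4B_\ell+\frac n{gr}\Bigr\rceil,\qquad
d_\ell=g^{r+1-\ell}.
\]
By \eqref{eq:size}, $d_\ell\le m_\ell$. There are $n+\sum_\ell m_\ell$ identical projects. Each has value $1$ if it receives a submission of quality at least $1$, and value $0$ otherwise.

A hidden uniformly random assignment divides the projects into \emph{pools} $P_1,\dots,P_r$ of sizes $m_1,\dots,m_r$, and one \emph{private} project for each player. The type of a player is an unordered \emph{list} of projects. It contains his private project, and it contains each project of $P_\ell$ independently with probability $d_\ell/m_\ell$. Given the hidden assignment, the lists are independent. A player may submit quality $1$ to one project on his list, or do nothing. The private projects show that $\opt(t)\ge n$ for every $t$ in the support.

\emph{An invariant equilibrium.} We use the symmetry argument of Nash \cite{Nash51}. The permutations of the projects act on lists, histories and actions, and hence on strategies. They preserve $F$, and by neutrality they preserve utilities. The invariant strategies of a player form a nonempty compact convex set. His expected utility is continuous, and it is affine in his own strategy because he moves once. By Kakutani's theorem, the game restricted to invariant strategies has an equilibrium $\sigma$.

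This is also an equilibrium of the full game. Indeed, against $\sigma_{-i}$ any strategy earns the same as its average over all permutations, and that average is invariant.

Call a project \emph{untouched} if nobody chose it in an earlier stage. Swapping two untouched projects on a player's list changes neither his list nor the history. So $\sigma$ chooses them with equal probability. In particular, if there are $Y$ untouched projects on his list, each is chosen with probability at most $1/Y$.

\emph{One stage.} Call stage $k$ \emph{regular} if, for every $\ell\le k$, at least half of $P_\ell$ is untouched at the start of stage $\ell$. Condition on $\tau$, on the hidden assignment, and on a history before stage $k$ that makes stage $k$ regular. The players who arrive in stage $k$ have not influenced this history. Their lists therefore have the original distribution, and their choices are independent.

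For one such player, let $X$ be the number of untouched projects of $P_k$ on his list. It is binomial with mean at least $d_k/2$. A binomial variable satisfies $\E[1/(X+1)]\le1/\E X$, so $\E[1/(X+1)]\le2/d_k$. Any untouched project on his list outside $P_k$ is chosen with probability at most $1/(X+1)$, and its presence on the list is independent of $X$. We conclude that:
\begin{enumerate}
\item[(i)] he chooses his private project with probability at most $2/d_k\le2/g$;
\item[(ii)] for each $\ell>k$, he chooses an untouched project of $P_\ell$ with probability at most $m_\ell\cdot(d_\ell/m_\ell)\cdot(2/d_k)=2g^{k-\ell}$.
\end{enumerate}

\emph{All stages are likely to be regular.} Let $H_\ell$ count the players who choose an untouched project of $P_\ell$ in a regular stage $k<\ell$. Conditioning one stage at a time and using (ii), we get
\[
\E\bigl[\ee^{H_\ell}\mid\tau\bigr]\le\prod_i\Bigl(1+2(\ee-1)\,g^{\tau_i-\ell}\,\mathbf 1\{\tau_i<\ell\}\Bigr).
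\]
The $\tau_i$ are independent, so $\E[\ee^{H_\ell}]\le\ee^{(\ee-1)B_\ell}\le\ee^{2B_\ell}$. By Markov's inequality and \eqref{eq:size},
\[
\Pr[H_\ell>m_\ell/2]\le\ee^{2B_\ell-m_\ell/2}\le\ee^{-g^r/2}\le g^{-r}\le\frac1{rg}.
\]
If $\ell$ is the first irregular stage, then $H_\ell>m_\ell/2$. Hence the probability that some stage is irregular is at most $1/g$.

\emph{The value produced.} We have $\sum_\ell B_\ell\le2n/(g-1)$, and $r\le n/g$ by \eqref{eq:size}. So the pools together are worth at most
\[
\sum_\ell m_\ell\le\frac{8n}{g-1}+\frac ng+r\le\frac{8n}{g-1}+\frac{2n}g .
\]
By (i), the expected number of private projects chosen in regular stages is at most $2n/g$. The expected number chosen in irregular stages is at most $n/g$. The expected value at $\sigma$ is therefore at most $8n/(g-1)+5n/g\le14n/g=28n/G$.
\qed\end{proof}

\begin{corollary}
The best price of anarchy of a neutral $r$-stage mechanism is $\Theta(n^{1/(r+1)})$, uniformly in $n$ and $r$. A constant price of anarchy is attainable with $O(\log n)$ stages and not with $o(\log n)$ stages.
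\end{corollary}

\begin{remark}
Under a fixed schedule, some stage contains at least $n/r$ players. Give everyone else the feasible set $\{0\}$, and apply Theorem~\ref{thm:lower} with one stage. The price of anarchy is then at least $\sqrt{n/r}/28$, so fixed schedules need $\Omega(n)$ stages for constant efficiency.
\end{remark}

\begin{remark}
The instance uses indivisible contributions. For the staged Shapley rule, the bound also holds with the divisible budgets of \cite{BSV13}. Give each player one unit of effort, and let effort $x$ yield quality $x$ on his list and $x/2$ elsewhere. Qualities below $1$ earn nothing, and later stages do not affect a player's pay. So the same strategies, ignoring such submissions, remain an equilibrium.
\end{remark}

\section{General Valid Utility Games}\label{sec:general}

We finally drop the division into projects and consider the setting of \cite{Vetta02,Fujii25}. Each type of a player has a finite nonempty set of available actions, and different players have different actions. The welfare $f$ is a monotone submodular function of the set of chosen actions, with $f(\emptyset)=0$. We write $f(O\mid Z)=f(O\cup Z)-f(Z)$.

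Arrivals are uniform, as in Section~\ref{sec:model}. The utilities sum to at most the final welfare. Each player receives at least his marginal contribution to the set of actions chosen by the end of his stage. We call this a \emph{staged valid utility game}.

\begin{theorem}\label{thm:general}
For any distribution of types, the price of anarchy of a staged valid utility game is at most $5r\,n^{1/(r+1)}$. If every type has at most $K$ available actions, it is also at most $11\,(nK)^{1/(r+1)}$.
\end{theorem}

\begin{proof}
We begin with the second bound. Let $C$ be the set of available actions of the player, view each action as a singleton, and put $w_Z(a)=f(a\mid Z)$. Parts (a) and (b) of Lemma~\ref{lem:inc} hold. Part (c) holds with $Kf(Z)$ on the right, because $f(a)-f(a\mid Z)\le f(Z)$ for each $a$. Thus \eqref{eq:smooth} holds with $nK$ in place of $n$, and the calculation in the proof of Theorem~\ref{thm:main} gives the bound.

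For the first bound we use a different deviation. Let $G=n^{1/(r+1)}$, $g=\lceil G\rceil$ and $L_k=g^{r-k}$. Fix $t$ and a player $i$, and let $\emptyset=Z_0\subseteq\dots\subseteq Z_r$ be the boards of the run without $i$. A \emph{tuple} is a sequence of his available actions, with repetitions allowed. Define
\[
\gamma_k=\frac1{L_k}\max\bigl\{f(O\mid Z_k): O\text{ is a tuple of length }L_k\bigr\},\qquad 0\le k\le r.
\]
If he arrives in stage $k$, he takes a tuple $O_k$ that attains $\gamma_{k-1}$ and plays a uniformly random entry of it. Let $x_k$ be the average of $f(a\mid Z_k)$ over these entries. His expected utility $U_i^*$ is at least $\frac1r\sum_k\E x_k$. By submodularity, $f(O_k\mid Z_k)\le L_{k-1}x_k$.

Let $O'$ attain $\gamma_k$. Submodularity and monotonicity give
\begin{align*}
f(O_k\cup O'\mid Z_{k-1})&\ge f(O_k\mid Z_{k-1})+f(O'\mid Z_k\cup O_k)\\
&\ge f(O_k\mid Z_{k-1})+f(O'\mid Z_k)-f(O_k\mid Z_k)\\
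&\ge L_{k-1}\gamma_{k-1}+L_k\gamma_k-L_{k-1}x_k .
\end{align*}
Now take $L_{k-1}$ random entries of the concatenation of $O_k$ and $O'$. In expectation they retain at least the fraction $L_{k-1}/(L_{k-1}+L_k)$ of its marginal value. So the left side is at most $(L_{k-1}+L_k)\gamma_{k-1}$, and we obtain $\gamma_k\le\gamma_{k-1}+g\,x_k$. Moreover, $L_0\gamma_0=f(O_1)\le f(Z_1)+L_0x_1$. Together these give
\[
f(o_i\mid Z_r)\le\gamma_r\le\frac{f(Z_1)}{g^r}+(g+1)\sum_{k=1}^r x_k .
\]
By (P2), $\E f(Z_1)\le W$, where $W$ is the expected welfare at $t$. Inequality \eqref{eq:late} with $h=r$, together with (P2), gives $\opt(t)\le rW+\sum_i\E f(o_i\mid Z_r)$. Here $Z_r$ refers to the run without $i$. Therefore
\[
\opt(t)\le\Bigl(r+\frac n{g^r}\Bigr)W+(g+1)\,r\sum_iU_i^* .
\]
Averaging over $t$ at an equilibrium bounds the price of anarchy by $r+G+(G+2)r\le5rG$.
\qed\end{proof}

The instance of Theorem~\ref{thm:lower} with the staged Shapley rule is a staged valid utility game. So the first bound is tight up to a constant for every fixed $r$. For $r=1$ it recovers the $\Theta(\sqrt n)$ bound of \cite{Fujii25}.

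\section{Conclusion and Future Work}

Local sharing by marginal contribution does not need independent types. Logarithmically many stages of public feedback can replace that assumption, and with fewer stages the optimal loss among neutral mechanisms is $\Theta(n^{1/(r+1)})$.

Several questions remain. Do $O(\log n)$ stages give constant efficiency in valid utility games with exponentially many actions? Can a mechanism that exploits the names of projects beat Theorem~\ref{thm:lower} by more than a constant factor? Can the players be induced to spread out over time by themselves, so that random arrival need not be assumed? Finally, our players contribute when they arrive. The two-stage game proposed in \cite{BSV13}, in which they first commit to projects and then choose efforts, is a different model and is not settled here.

\begin{thebibliography}{99}

\bibitem{ANRW15}
N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein.
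Welfare maximization with limited interaction.
In \emph{FOCS}, 2015.

\bibitem{BSV13}
Y.~Bachrach, V.~Syrgkanis, and M.~Vojnovi\'c.
Incentives and efficiency in uncertain collaborative environments.
In \emph{WINE}, 2013. arXiv:1308.0990.

\bibitem{BMSS15}
A.~Blum, J.~Morgenstern, A.~Sharma, and A.~Smith.
Privacy-preserving public information for sequential games.
In \emph{ITCS}, 2015. arXiv:1402.4488.

\bibitem{BO17}
M.~Braverman and R.~Oshman.
A rounds vs.\ communication tradeoff for multi-party set disjointness.
In \emph{FOCS}, 2017.

\bibitem{DNO14}
S.~Dobzinski, N.~Nisan, and S.~Oren.
Economic efficiency requires interaction.
In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem{FNW78}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions II.
\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem{Fujii25}
K.~Fujii.
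The power of mediators: Price of anarchy and stability in Bayesian games with submodular social welfare.
arXiv:2506.02655, 2025.

\bibitem{GS17}
B.~Gharesifard and S.~L. Smith.
Distributed submodular maximization with limited information.
arXiv:1706.04082, 2017.

\bibitem{LP11}
B.~Lucier and R.~Paes~Leme.
GSP auctions with correlated types.
In \emph{ACM EC}, 2011.

\bibitem{LST16}
T.~Lykouris, V.~Syrgkanis, and \'E.~Tardos.
Learning and efficiency in games with dynamic population.
In \emph{SODA}, 2016.

\bibitem{MW00}
J.~Mo and J.~Walrand.
Fair end-to-end window-based congestion control.
\emph{IEEE/ACM Transactions on Networking}, 8(5):556--567, 2000.

\bibitem{Nash51}
J.~Nash.
Non-cooperative games.
\emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem{PST12}
R.~Paes~Leme, V.~Syrgkanis, and \'E.~Tardos.
The curse of simultaneity.
In \emph{ITCS}, 2012.

\bibitem{R09}
T.~Roughgarden.
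Intrinsic robustness of the price of anarchy.
In \emph{STOC}, 2009.

\bibitem{R12}
T.~Roughgarden.
The price of anarchy in games of incomplete information.
In \emph{ACM EC}, 2012.

\bibitem{SGM20}
H.~Sun, D.~Grimsman, and J.~R. Marden.
Distributed submodular maximization with parallel execution.
In \emph{American Control Conference}, 2020.

\bibitem{S12}
V.~Syrgkanis.
Bayesian games and the smoothness framework.
arXiv:1203.5155, 2012.

\bibitem{Vetta02}
A.~Vetta.
Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions.
In \emph{FOCS}, 2002.

\end{thebibliography}

\end{document}
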